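# NONCOMMUTATIVE MODULAR SYMBOLS FOR MAASS WAVE FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin attached to every period-like function an additive pseudo-measure on segments with non-positive rational ends. We show that it is the linear term of a modular noncommutative pseudo-measure satisfying the shuffle relations. This holds for all complex weights and all Fuchsian lattices with cusps. For Maass cusp forms on any lattice, there is a lift which is continuous on all real arcs, and it is unique up to an explicit antisymmetric matrix. For the modular group we obtain a noncommutative Lewis–Zagier correspondence. The symbols of length two compute Rankin–Selberg values, and one such value prevents their continuation across the arc.

## §0. Introduction

**0.1. Commutative symbols.** Put $Tz=z+1$, $T'z=z/(z+1)$, $\mathbf C'=\mathbf C\setminus(-\infty,0]$ and $(\psi|g)(z)=g'(z)^s\psi(gz)$. A holomorphic function on $\mathbf C'$ is *period-like* of weight $s$ if
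$$\psi=\psi|T+\psi|T'.$$
Lewis and Zagier [LZ] identified the Maass cusp forms for $PSL(2,\mathbf Z)$ with the solutions of suitable growth.

Manin [Ma2, Theorem 1.5.1] proved that each period-like function is the value at $[-\infty,0]$ of a finitely additive function $\mu$ of segments with non-positive rational ends. This function is modular for the semigroup generated by $T$ and $T'$. Its model is the integral $\int_\alpha^\beta(z-t)^{-2s}U(t)\,dt$, where $U$ is the boundary distribution of a cusp form.

Bruggeman, Lewis and Zagier [BLZ] later identified the cusp forms on any lattice with parabolic cohomology classes; see [BCMP] for all spaces of rank one. By the work of Otal [Ot] and Schmid [Sch], $U$ has a Hölder continuous primitive, which permits real ends. All these constructions are commutative.

**0.2. The problem.** For holomorphic forms, the modular symbol is the first term of a noncommutative series of iterated integrals [Ma1]. The corresponding pseudo-measures appear in [MaMar, §4], and real weights are treated in [BrCh]. That theory depends on the vanishing of the wedge product of two holomorphic 1-forms.

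The closed 1-forms attached to Maass forms lack this property. One can try instead the boundary integrals
$$\int_{\alpha<t_1<\dots<t_n<\beta}\ \prod_{k=1}^n|z_k-t_k|^{-2s_k}U_k(t_k)\,dt_k. \tag{0.1}$$
But for $\operatorname{Re}s_k=1/2$ the Hölder exponent is $1/2$, exactly where Young's integral ceases to be available. We know of no earlier construction of noncommutative symbols for Maass forms.

**0.3. Results.** We strengthen Manin's theorem as follows.

(a) Any finite family of period-like functions, of arbitrary complex weights, lifts to a modular noncommutative pseudo-measure. Equivalently, it is the linear part of a group-like solution of
$$\Psi=(\Psi|T)\,(\Psi|T'). \tag{0.2}$$
The same lifting holds for every lattice with cusps (Theorem 1.5.1).

(b) For cusp forms on any lattice, (0.1) has a canonical value for all real ends. We determine all continuous modular lifts (Theorem 2.2).

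(c) The Lewis–Zagier bijection extends to (0.2) (Theorem 3.2.2).

In these statements the variables $z_k$ lie off the arc $[\alpha,\beta]$. The commutative symbols of [BLZ] are smooth on the whole circle, and one would like a lift with the same domain. Theorem 3.4.1 shows that no such lift exists, even with merely continuous coefficients.

**0.4. Sources of the methods.** In §1, the use of compactness is suggested by Mayer's transfer operator, and the last step of Lemma 1.4 is the bootstrapping of [LZ]. In §2, the passage from length two to all lengths is Lyons's extension argument for rough paths [Ly]. Cellarosi and Selk [CeS] earlier used automorphic functions and equidistribution of horocycles to build a rough path, over the theta process.

## §1. Noncommutative pseudo-measures of arbitrary weight

**1.1. Preliminaries I: arcs and densities.** Let $G=PSL(2,\mathbf R)$ and $P=\mathbf P^1(\mathbf R)$, and let $\Gamma\subset G$ be a lattice. An *arc* $[\alpha,\beta]$ is a closed connected proper subset of $P$, traversed in the positive direction.

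Fix $s_1,\dots,s_r\in\mathbf C$. For a word $w=i_1\dots i_n$ put $s_w=\sum_k s_{i_k}$ and $\sigma_w=\operatorname{Re}s_w$. A *density of weight $w$* is a function of $n$ points of $P$ on which $G$ acts by
$$(f|g)(z)=\prod_k g'(z_k)^{s_{i_k}}\,f(gz_1,\dots,gz_n).$$
For $n=1$ we also say "of weight $s_i$". Regularity at $\infty$ is tested in another coordinate, and the value at $z_k=\infty$ means the limit of $|z_k|^{2s_{i_k}}f$.

Let $\Omega\subset\mathbf P^1(\mathbf C)$ be a simply connected domain, symmetric under conjugation, whose real points form the complement of an arc. We write $\mathcal O_w(\Omega)$ for the densities on $(\Omega\cap P)^n$ which extend holomorphically to $\Omega^n$, in any real coordinate with pole outside $\Omega$.

**1.2. Preliminaries II: series.** A family $J=(J_w)$ of densities is a function of words $x_1\dots x_n$ in the letters $x_k=(i_k,z_k)$. Such *series* are multiplied by the rule
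$$(JJ')(x_1\dots x_n)=\sum_{k=0}^nJ(x_1\dots x_k)\,J'(x_{k+1}\dots x_n).$$
A series is *group-like* if $J(\emptyset)=1$ and $J(v)J(v')$ is the sum of $J$ over the shuffles of $v$ and $v'$. It is a *Lie series* if $J(\emptyset)=0$ and these sums vanish for non-empty $v,v'$.

Group-like series form a group and are the exponentials of Lie series. The Lie series of degree $n$ are the image of Dynkin's idempotent in $\mathbf Q[S_n]$, acting by permutations of the letters. See [Re, Chapters 1 and 3].

**1.2.1. Definition.** *A noncommutative pseudo-measure assigns to arcs $I$ group-like series $J(I)$, with variables in $P\setminus I$, so that*
$$J([\alpha,\gamma])=J([\alpha,\beta])\,J([\beta,\gamma])\qquad\text{for }\beta\in[\alpha,\gamma]. \tag{1.1}$$
*It is modular if $J(gI)|g=J(I)$ for all $g\in\Gamma$. It is analytic if $J_w(I)\in\mathcal O_w(\mathbf P^1(\mathbf C)\setminus I)$.*

We use either all arcs or the *cuspidal* ones, whose ends are cusps. In the first case $J$ is *continuous* if each $J_w([\alpha,\beta])(z)$ is jointly continuous, one-point arcs included. The same terms apply to additive pseudo-measures of a single weight $w$, such as the linear terms $J_i$.

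**1.3. Primitive arcs.** For the rest of this section $\Gamma$ has cusps. Take an ideal triangulation of the hyperbolic plane whose vertices are the cusps. Call an arc *primitive* if its ends are joined by an edge.

The adjacent triangle splits a primitive arc $I$ into an initial part $I_-$ and a final part $I_+$. Every cusp in $I$ appears after finitely many splittings. Hence the mesh of the successive subdivisions tends to zero, and every cuspidal arc has a finite partition into primitive arcs.

A function on primitive arcs with $J(I)=J(I_-)J(I_+)$ extends uniquely to a pseudo-measure on cuspidal arcs (compare [MaMar, Theorems 1.8 and 4.3]). Indeed, two primitive partitions have a common primitive refinement. Since edges do not cross, each primitive partition of a primitive arc arises by successive splittings.

For $PSL(2,\mathbf Z)$ and the Farey triangulation, the group acts simply transitively on primitive arcs. The arc $[-\infty,0]$ splits into its images under $T^{-1}$ and $T'^{-1}$. So the formula $J(g^{-1}[-\infty,0])=\Psi|g$ identifies modular pseudo-measures with group-like solutions of (0.2). In degree one, restricted to arcs in $[-\infty,0]$, this is Manin's construction.

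**1.4. Lemma.** *Let $\Gamma$ be torsion-free and preserve the triangulation, and let $w$ be any non-empty word. For every $\Gamma$-equivariant family $h_I\in\mathcal O_w(\mathbf P^1(\mathbf C)\setminus I)$, indexed by primitive arcs, there is a family $\varphi_I$ of the same kind with*
$$(D\varphi)_I:=\varphi_I-\varphi_{I_-}-\varphi_{I_+}=h_I .$$

**Proof.** Let $\Omega_I$ be the open disc with diameter $P\setminus I$. Let $E$ be the space of equivariant families $\varphi_I\in\mathcal O_w(\Omega_I)$. It is a Fréchet space, since $\Gamma$ acts freely on primitive arcs with finitely many orbits. We first show that $DE=E$.

Given a cusp, choose a coordinate in which it is $\infty$ and its stabilizer is generated by $z\mapsto z+1$. Its neighbours form an increasing sequence $x_k$ with $x_{k+N}=x_k+1$. The primitive arcs starting at this cusp are $I_k=[-\infty,x_k]$, and $(I_k)_-=I_{k-1}$. Put
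$$\Omega^-_{I_k}=\{\operatorname{Re}z>(x_k+x_{k+1})/2\}.$$
Define $\Omega_I^+$ symmetrically, using the final end of $I$. Then
$$\Omega_I^\pm\subset\Omega_I\subset\Omega^\pm_{I_\pm},\qquad \overline{\Omega_I^\mp}\subset\Omega^\pm_{I_\pm}. \tag{1.2}$$
For the last inclusion, note that the only point of $\overline{\Omega_I}$ outside $\Omega^-_{I_-}$ is the initial end of $I$, which is not in $\overline{\Omega_I^+}$. Let $E^\pm$ be the spaces of equivariant families on the discs $\Omega_I^\pm$.

*Step 1. The map $\varphi\mapsto(\varphi_I-\varphi_{I_\pm})_I$ is surjective on $E^\pm$.* By symmetry take the minus sign, and treat each orbit of cusps separately. It suffices to solve
$$f(z)-f(z+1)=H(z):=\sum_{-N<k\le0}h_{I_k}(z)\qquad\text{on }(\Omega^-_{I_0})^n, \tag{1.3}$$
where $1$ is added to every variable. One then takes $\varphi_{I_k}=f+h_{I_1}+\dots+h_{I_k}$ for $0\le k<N$.

Choose a smooth $\chi$ on $\mathbf C^n$, equal to $1$ for $\min_j\operatorname{Re}z_j\le x_1$ and to $0$ for $\min_j\operatorname{Re}z_j\ge x_2$. Extend $(1-\chi)H$ by zero. The locally finite sum
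$$f_0(z)=\sum_{k\ge0}(\chi H)(z+k)-\sum_{k\ge1}((1-\chi)H)(z-k)$$
is a smooth solution of (1.3). The form $\bar\partial f_0$ is periodic, so it descends to the Stein manifold $\mathbf C^n/\mathbf Z(1,\dots,1)\cong\mathbf C^*\times\mathbf C^{n-1}$. There it equals $\bar\partial f_1$ for some $f_1$. Take $f=f_0-f_1$.

*Step 2. $DE$ is closed.* On $E^-\oplus E^+$ consider
$$M(\varphi^-,\varphi^+)_I=\bigl(\varphi^-_I-\varphi^-_{I_-}-\varphi^+_{I_+},\ \ \varphi^+_I-\varphi^+_{I_+}-\varphi^-_{I_-}\bigr).$$
By Step 1, (1.2) and Montel's theorem, $M$ is the sum of a surjection and a compact operator. By L. Schwartz's theorem [GuR, Appendix B], its range is closed and of finite codimension.

Suppose that $h\in E$ and $(h,h)=M(\varphi^-,\varphi^+)$. Then $\varphi_I=h_I+\varphi^-_{I_-}+\varphi^+_{I_+}$ lies in $\mathcal O_w(\Omega_I)$ and restricts to both $\varphi_I^\pm$. Hence $D\varphi=h$. Thus $DE$ contains a closed subspace of finite codimension, and so is closed.

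*Step 3. $DE$ is dense.* A continuous functional on $E$ is an equivariant family of functionals $\lambda_I$, each given by a measure with compact support in $\Omega_I^n$. It annihilates $DE$ exactly when $\lambda_I=\lambda_{I'}+\lambda_{I''}$ on $\mathcal O_w(\Omega_I)$, where $I'_-=I=I''_+$.

For $I=I_k$ we have $I'=I_{k+1}$, and $\Omega_{I''}$ is the disc with diameter $(x_k,x_{k+1})$. Let $p$ run over all polynomials, and put
$$m_k=\sup_p\ \limsup_{\xi\to+\infty}\ \xi^{-1}\log\bigl|\lambda_{I_k}(p\,e^{\xi z_1})\bigr|\in[-\infty,\infty).$$
The relation above gives $m_{k+1}\le\max(m_k,x_{k+1})$. By equivariance,
$$m_k+1=m_{k+N}\le\max(m_k,x_k+1),$$
and therefore $m_k\le x_k$.

On the other hand, the measure representing $\lambda_{I_k}$ is supported in $\operatorname{Re}z_1\ge x_k+2\varepsilon$ for some $\varepsilon>0$. So $e^{-(x_k+\varepsilon)\xi}\lambda_{I_k}(pe^{\xi z_1})$ is entire of exponential type and decays exponentially in both real directions. Its Fourier transform is analytic and compactly supported, hence zero. Thus $\lambda_{I_k}(p)=0$ for all $p$. Polynomials are dense, so the functional vanishes, and $DE=E$.

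*Step 4. Continuation.* For the given $h$, solve $D\varphi=h$ in $E$. Iteration expresses $\varphi_I$ as the sum of the $\varphi_{I'}$ over the $m$-th subdivision of $I$, plus finitely many $h_{I''}$ with $I''\subset I$. So $\varphi_I$ extends to $(\bigcap\Omega_{I'})^n$. The mesh tends to zero, so the domains $\bigcap\Omega_{I'}$ exhaust $\mathbf P^1(\mathbf C)\setminus I$. ∎

**1.5. The lifting theorem.**

**1.5.1. Theorem.** *Let $\Gamma$ be any lattice with cusps. Let $\mu_1,\dots,\mu_r$ be analytic modular additive pseudo-measures on cuspidal arcs, of arbitrary complex weights. Then they are the linear terms of an analytic modular noncommutative pseudo-measure. Moreover, any such lift given up to a finite degree extends to all degrees.*

*In particular, arbitrary period-like functions $\psi_1,\dots,\psi_r$ are the linear terms of a group-like solution of (0.2) whose coefficients of degree $n$ are holomorphic on $(\mathbf C')^n$.*

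**Proof.** Let $J$ be given in degrees $<n$, where $n\ge2$. Suppose first that $\Gamma$ is torsion-free, and choose an invariant triangulation.

Let $\widehat J(I)$ be the exponential of the part of $\log J(I)$ of degree $<n$. The group-like series $\widehat J(I_-)\widehat J(I_+)$ and $\widehat J(I)$ agree below degree $n$. Their difference $h_I$ in degree $n$ is therefore a Lie series.

Solve $D\varphi=h$ by Lemma 1.4, word by word. Dynkin's idempotent commutes with $D$, so we may take the $\varphi_I$ to be Lie series. Up to degree $n$, the series $\widehat J(I)+\varphi_I$ are then group-like and multiplicative under splitting. By 1.3 they give the required extension.

In general, choose a torsion-free normal subgroup $\Gamma_0$ of finite index. The $\Gamma_0$-modular extensions to degree $n$ form a non-empty affine space. The finite group $\Gamma/\Gamma_0$ acts on it affinely by $J\mapsto(I\mapsto J(gI)|g)$. The barycentre of an orbit is $\Gamma$-modular. Induction on $n$ finishes the proof. ∎

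These lifts involve choices. For cusp forms, continuity removes nearly all of them.

## §2. Iterated integrals of boundary distributions

**2.1. Boundary distributions.** Now $\Gamma$ is any lattice. If it is cocompact, a cusp form means a Laplace eigenfunction of mean zero. Let $u_1,\dots,u_r$ be cusp forms, possibly zero, with eigenvalues $s_i(1-s_i)$. Replacing $s_i$ by $1-s_i$ if necessary, we have $1/2\le\sigma_i<1$.

The space $V_i$ of smooth densities of weight $s_i$ on $P$ is an irreducible $G$-module, with spherical vector $(1+t^2)^{-s_i}$. The boundary distribution $U_i$ of $u_i$ is a $\Gamma$-invariant distribution density of weight $1-s_i$. Put
$$U_i^g=U_i|g,\qquad \Phi_i[\varphi](g)=\int_PU_i^g\varphi\,dt\quad(\varphi\in V_i),\qquad Y(g)=e^{\operatorname{dist}(\Gamma g,\Gamma)}.$$
The map $\Phi_i$ sends the spherical vector to $u_i$, and sends $V_i$ onto the smooth vectors of the representation generated by $u_i$ (see [BeR], [Sch]). So each $\Phi_i[\varphi]$ decreases on $\Gamma\backslash G$, with all its derivatives, faster than any power of $Y$.

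Since $U_i$ has a continuous primitive, integration by parts defines the commutative symbol
$$\mu_i(I)(z)=\int_I|z-t|^{-2s_i}U_i(t)\,dt .$$
Let $p_{x,y}\in G$ be the map $t\mapsto x+yt$. Fix $\theta\in C_c^\infty(\mathbf R)$ of integral $1$, and put
$$U^g_{i,y}(x)=\int U_i^g(x+yt)\theta(t)\,dt=y^{s_i-1}\Phi_i[\theta](gp_{x,y}). \tag{2.1}$$
Call a complex matrix $c=(c_{ij})$ *admissible* if it is antisymmetric and $c_{ij}=0$ whenever $s_i+s_j\ne1$.

**2.2. Theorem.** *The continuous modular noncommutative pseudo-measures on all arcs with linear terms $\mu_1,\dots,\mu_r$ are in bijection $c\mapsto J^c$ with the admissible matrices. Each $J^c$ is analytic. For $I=[\alpha,\beta]\subset\mathbf R$ and real $z_k\notin I$, independently of $\theta$,*
$$J^0_w(I)(z)=\lim_{y\to0}\int_{\alpha<t_1<\dots<t_n<\beta}\ \prod_k|z_k-t_k|^{-2s_{i_k}}U^{\mathrm{id}}_{i_k,y}(t_k)\,dt_k,$$
$$J^c_{ij}(I)(z)=J^0_{ij}(I)(z)+c_{ij}\int_I|z_1-t|^{-2s_i}|z_2-t|^{-2s_j}\,dt. \tag{2.2}$$
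*If $\operatorname{dist}(z_k,I)\ge|I|$ for all $k$, then*
$$|J^c_w(I)(z)|\le C_w|I|^{\sigma_w}\prod_k\operatorname{dist}(z_k,I)^{-2\sigma_{i_k}}. \tag{2.3}$$

In particular, the lift is unique for a single form. It is also unique for any family of cusp forms on $PSL(2,\mathbf Z)$ if we choose $\operatorname{Im}s_i>0$. The proof occupies 2.3–2.7.

**2.3. Two dynamical facts.** A geodesic ray whose endpoint is not a cusp keeps returning to a fixed compact set $\mathcal K\subset\Gamma\backslash G$. We use this in the following form.

(R) *For each $g\in G$ and all $t$ outside a countable set, $\Gamma gp_{t,\ell}\in\mathcal K$ along some sequence $\ell\to0$.*

The second fact supplies the cancellation which Hölder continuity alone does not give.

**2.3.1. Lemma.** *For $\varphi,\eta\in C_c^\infty(\mathbf R)$ put $\Xi=\Phi_i[\varphi]\Phi_j[\eta]-\Phi_i[\eta]\Phi_j[\varphi]$. There is $\delta>0$ such that, uniformly in $g\in G$ and $0<y\le1$,*
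$$\int_0^1\Xi(gp_{x,y})\,dx\ll\min\bigl((yY(g))^\delta,\ (yY(g))^{-1}\bigr).$$

**Proof.** The form $\langle\varphi,\eta\rangle=\int_{\Gamma\backslash G}\Phi_i[\varphi]\Phi_j[\eta]$ on $V_i\times V_j$ is continuous and invariant. Such a form is zero if it vanishes on the pair of spherical vectors: average over $SO(2)$ and use irreducibility. This gives three cases.

- If the eigenvalues differ, the form is zero, because $\int u_iu_j=0$.
- If $s_i=s_j$, its antisymmetric part is zero.
- If $s_i+s_j=1$, it is a multiple of $\int\varphi\eta\,dt$.

In each case $\Xi$ has mean zero.

Strömbergsson's theorem [St, Theorem 1], or [Bu] for cocompact $\Gamma$, gives the following. If $f$ has mean zero and bounded derivatives of order $\le4$, then
$$\frac1L\int_0^Lf(hp_{t,1})\,dt\ll\bigl(Y(hp_{0,L})/L\bigr)^\delta$$
uniformly in $h\in G$ and $L\ge1$. Taking $h=gp_{0,y}$ and $L=1/y$ gives the first bound. The second follows from $\Xi\ll Y^{-1}$ and $Y(gp_{x,y})\gg yY(g)$. ∎

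**2.4. Lengths one and two.** For $w=i$ or $w=ij$, let $X^g_{w,y}(\alpha,\beta)$ be the iterated integral over $[\alpha,\beta]$ of the functions (2.1). Put $a_{w,y}(g)=X^g_{w,y}(0,1)$. A change of variable gives
$$X^g_{w,y}(t,t+\ell)=\ell^{s_w}a_{w,y/\ell}(gp_{t,\ell}). \tag{2.4}$$

**2.4.1. Lemma.** *The functions $a_{w,y}$ are bounded uniformly in $g$ and $y>0$. As $y\to0$ they converge locally uniformly on $\Gamma\backslash G$ to a continuous function $a_w$, independent of $\theta$.*

**Proof.** Suppose that smooth functions $U_i,U_j$ depend on a parameter $\tau$, with $\partial_\tau U=\partial_xW$. Integration by parts shows that their iterated integrals over $[0,1]$ satisfy
$$\partial_\tau X_i=W_i(1)-W_i(0),$$
$$\partial_\tau X_{ij}=\int_0^1(W_iU_j-U_iW_j)\,dx-W_i(0)X_j+X_iW_j(1). \tag{2.5}$$

For $y\ge1$, boundedness is clear from (2.1). For $y\le1$ take $\tau=y$, so that $W_i=y^{s_i-1}\Phi_i[t\theta](gp_{x,y})=O(y^{-1/2})$. This settles length one, and it makes the boundary terms in (2.5) integrable in $y$.

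The remaining term is $y^{s_i+s_j-2}\int_0^1\Xi(gp_{x,y})\,dx$, with $\varphi=t\theta$ and $\eta=\theta$. Since $\sigma_i+\sigma_j\ge1$, Lemma 2.3.1 bounds the integral of its absolute value by a multiple of
$$\int_0^\infty\min\bigl((yY)^\delta,(yY)^{-1}\bigr)\frac{dy}y=1+\frac1\delta .$$
Convergence at $y=0$ is uniform where $Y$ is bounded.

Any other mollifier has the form $\theta-\eta'$ with $\eta\in C_c^\infty(\mathbf R)$. Fix $y$ and use the family $\theta-\tau\eta'$, $0\le\tau\le1$. Now $W_i=y^{s_i}\Phi_i[\eta](gp_{x,y})$. By Lemma 2.3.1, both derivatives in (2.5) tend to zero with $y$, uniformly in $\tau$. ∎

**2.5. All lengths.** Fix an admissible $c$ and a compact interval $I\subset\mathbf R$. For the moment our letters are pairs $x=(i,f)$ with $f\in C^1(I)$. Put $\|f\|_I=\sup|f|+|I|\sup|f'|$. This norm does not increase when $I$ shrinks.

Define a series $\omega(t)$ by
$$\omega(t)(i,f)=f(t)U^g_{i,y}(t),\qquad \omega(t)\bigl((i,f_1)(j,f_2)\bigr)=c_{ij}f_1(t)f_2(t),$$
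and by zero on all other words. It is a Lie series, because $c$ is antisymmetric. Let $J_y^g([\alpha,\beta])$ solve $\partial_\beta J=J\,\omega(\beta)$, with $J=1$ at $\beta=\alpha$. This series is group-like, satisfies (1.1), and is multilinear in the functions $f_k$.

**2.5.1. Lemma.** *The limit $J^g=\lim_{y\to0}J^g_y$ exists and does not depend on $\theta$. Uniformly in $g$, $y$ and $I$,*
$$|J^g_y(I)(x_1\dots x_n)|\le C_w|I|^{\sigma_w}\prod_k\|f_k\|_I. \tag{2.6}$$
*For $w=ij$ and fixed $f_1,f_2$,*
$$J^g([t,t+\ell])(x_1x_2)=f_1(t)f_2(t)\,\ell^{s_w}\bigl(a_w(gp_{t,\ell})+c_{ij}\bigr)+O(\ell^2). \tag{2.7}$$

**Proof.** Write $X=X^g_{w,y}$. For $n=1$ the value is $f(\alpha)X(\alpha,\beta)+\int_If'(\tau)X(\tau,\beta)\,d\tau$. For $n=2$ it is $c_{ij}\int_If_1f_2$ plus
$$f_1(\alpha)f_2(\beta)X(\alpha,\beta)+f_2(\beta)\int_If_1'(\tau)X(\tau,\beta)\,d\tau-f_1(\alpha)\int_If_2'(\tau)X(\alpha,\tau)\,d\tau$$
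$$-\iint_{\alpha<\tau<\tau'<\beta}f_1'(\tau)f_2'(\tau')X(\tau,\tau')\,d\tau\,d\tau' .$$
So all assertions for $n\le2$ follow from (2.4) and Lemma 2.4.1.

Let $v$ be a word of length $n\ge3$. For fixed $y$ we have $J^g_y(K)(v)=O(|K|^2)$. Hence the sum of these values over the $m$-th dyadic partition $\mathcal D_m$ of $I$ tends to zero. Writing $K',K''$ for the halves of $K$, we get from (1.1)
$$J^g_y(I)(v)=\sum_{m\ge0}\ \sum_{K\in\mathcal D_m}\ \sum_{\substack{v=v'v''\\ v',v''\ne\emptyset}}J^g_y(K')(v')\,J^g_y(K'')(v'').$$
By induction the $m$-th term is $O\bigl(2^{m(1-\sigma_w)}|I|^{\sigma_w}\prod\|f_k\|_I\bigr)$, and $\sigma_w\ge3/2$. This proves (2.6). Dominated convergence gives the limit and its independence of $\theta$. ∎

**2.6. Modularity.** We claim that if $h\in G$ has no pole on $I$, then
$$J^{gh}(I)\bigl((i_1,f_1|h)\dots(i_n,f_n|h)\bigr)=J^g(hI)\bigl((i_1,f_1)\dots(i_n,f_n)\bigr), \tag{2.8}$$
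where $f_k$ has weight $s_{i_k}$. Let $\Delta(K)$ be the difference of the two sides for a subinterval $K\subset I$. By induction on $n$ and (1.1), $\Delta$ is additive.

For $n=1$, both sides are continuous in the final end and have the same distributional derivative $(f_1|h)U_{i_1}^{gh}$. For $n\ge3$, (2.6) gives $\Delta(K)=O(|K|^{3/2})$. In both cases $\Delta=0$.

Let $n=2$, $K=[t,t+\ell]$ and $\ell'=|hK|=h'(t)\ell+O(\ell^2)$. Then $p_{ht,\ell'}=hp_{t,\ell}\,m$, where $m\to1$ in $G$ as $\ell\to0$. By (2.7),
$$\Delta(K)\ll\ell\,\bigl|a_w(ghp_{t,\ell})-a_w(ghp_{t,\ell}\,m)\bigr|+\ell^2.$$
Thus $\Delta$ is the increment of a Lipschitz function. By (R) and the continuity of $a_w$, its derivative vanishes almost everywhere. This proves (2.8).

For an arbitrary arc $I$ and $C^1$ densities $f_k$ on it, choose $g$ with $g^{-1}I\subset\mathbf R$. Evaluate $J^g(g^{-1}I)$ on the $f_k|g$. By (2.8) the result is independent of $g$. It is $\Gamma$-invariant, since $J^g$ depends only on $\Gamma g$.

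Now take $f_k(t)=|z_k-t|^{-2s_{i_k}}$, which is a $G$-invariant density in $(z_k,t)$. This defines a modular pseudo-measure $J^c$ satisfying (2.2). Continuity and (2.3) follow from (1.1) and (2.6).

For analyticity, work in a coordinate where $I\subset\mathbf R$, fix $t_0\in I$, and write
$$|z-t|^{-2s}=|z-t_0|^{-2s}\Bigl(\frac{z-t}{z-t_0}\Bigr)^{-2s}.$$
The first factor is an analytic density off $I$. The second is a holomorphic map from $\mathbf P^1(\mathbf C)\setminus I$ to $C^1(I)$. The multilinear bound (2.6) shows that $J^c$ is analytic.

**2.7. Uniqueness.**

**2.7.1. Lemma.** *Let $\nu$ be a continuous modular additive pseudo-measure of weight $w$, with $\sigma_w\ge1$. Put $\kappa(z,t)=\prod_k|z_k-t|^{-2s_{i_k}}$. If $s_w\ne1$, then $\nu=0$. If $s_w=1$, then $\nu(I)$ is a fixed multiple of $\int_I\kappa\,dt$.*

**Proof.** The function
$$B(g,\zeta)=\prod_k|\zeta_k|^{2s_{i_k}}\cdot\bigl(\nu(g[0,1])\,|\,g\bigr)(\zeta)$$
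is continuous on $\Gamma\backslash G\times(P\setminus[0,1])^n$, and
$$\nu([t,t+\ell])(z)=\ell^{s_w}\kappa(z,t)\,B\bigl(p_{t,\ell},(z-t)/\ell\bigr). \tag{2.9}$$
By (R), for all but countably many $t$,
$$\liminf_{\ell\to0}\ \ell^{-1}|\nu([t,t+\ell])(z)|\le C|\kappa(z,t)|,$$
where we may take $C=0$ if $\sigma_w>1$.

A continuous real function whose lower right Dini derivative is at most $M$ outside a countable set has all difference quotients at most $M$ [Sa, Ch. VI, §7]. Apply this to $\pm\operatorname{Re}\nu$ and $\pm\operatorname{Im}\nu$. If $\sigma_w>1$, we get $\nu=0$ on bounded intervals.

If $\sigma_w=1$, we find that $\nu$ is locally Lipschitz in the ends. Compute its derivative from (2.9), along the sequence given by (R). Almost everywhere it equals $\kappa(z,t)d(t)$, where
$$d(t)=\lim\ell^{s_w-1}B(p_{t,\ell},(\infty,\dots,\infty))$$
is bounded and independent of $z$.

By modularity, $g\mapsto d(g(0))\,g'(0)^{1-s_w}$ is a measurable function on $\Gamma\backslash G$. It is invariant under the unipotent subgroup fixing $0$. The horocycle flow is ergodic, so $d(x)y^{1-s_w}$ is constant for almost all $(x,y)$. Thus $d$ is constant, and it is zero unless $s_w=1$.

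Arcs through $\infty$, and infinite $z_k$, follow by additivity and continuity. ∎

Let $J$ be any continuous modular lift of the $\mu_i$. The differences $J_{ij}-J^0_{ij}$ are additive. By the lemma they equal $c_{ij}\int\kappa\,dt$, with $c_{ij}=0$ unless $s_i+s_j=1$. The shuffle relations force $c_{ij}=-c_{ji}$. So $J$ agrees up to degree two with $J^c$, for a unique admissible $c$.

In the first degree $n\ge3$ in which $J$ and $J^c$ differed, their difference would be additive with $\sigma_w\ge3/2$, hence zero. Theorem 2.2 is proved. ∎

## §3. Multiple period functions and Rankin–Selberg values

**3.1. The linear terms.** Let $\Gamma=PSL(2,\mathbf Z)$ and $\operatorname{Re}s_i=1/2$. For a cusp form $u$ we have $U(t)=\sum_{m\ne0}b(m)e^{2\pi imt}$. The Fourier–Bessel coefficients of $u$ are $A_m=2\pi^s\Gamma(s)^{-1}|m|^{s-1/2}b(m)$ (cf. [LZ, Ch. II, §5]).

Put $\psi=\mu([-\infty,0])$. For $\pm\operatorname{Im}z>0$, the substitution $t\mapsto-1/t$ gives
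$$\psi(z)+z^{-2s}\psi(-1/z)=\int_{\mathbf R}(z-t)^{-2s}U(t)\,dt=\frac{(2\pi)^{2s}e^{\mp\pi is}}{\Gamma(2s)}\sum_{\pm m>0}|m|^{2s-1}b(m)e^{2\pi imz}.$$
By [LZ, Ch. I, Proposition 2 and (1.11), (1.12)], $\psi$ is the period function of $u$, up to a non-zero factor depending only on $s$.

**3.2. The noncommutative period correspondence.** For a function $f$ on $\mathbf R_+^n$ consider the growth condition
$$\sup_{R>0}R^{n/2}|f(Rx)|\quad\text{is locally bounded in }x\in\mathbf R_+^n. \tag{3.1}$$

**3.2.1. Lemma.** *Let $w$ have length $n\ge2$. Let $f$ be a continuous density of weight $w$ on $\mathbf R_+^n$ satisfying (3.1) and $f=f|T+f|T'$. Then $f=0$ if $s_w\ne1$, and $f$ is a multiple of $\int_{-\infty}^0\kappa\,dt$ if $s_w=1$.*

**Proof.** By 1.3, $f$ defines a modular additive pseudo-measure $\nu$ on rational arcs. Fix an arc $K$, and let the $z_k$ vary in small neighbourhoods of points off $K$. Use a coordinate in which all these sets are bounded.

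For a primitive arc $I=[\alpha,\beta]=g^{-1}[-\infty,0]\subset K$, the map $g$ is a multiple of $(z-\beta)/(z-\alpha)$. The ratios $gz_j/gz_k$ are therefore bounded, and (3.1) gives
$$\nu(I)(z)\ll\prod_k|g'(z_k)/g(z_k)|^{1/2}\ll|I|^{n/2}\ll|I|.$$
So $\nu$ is Lipschitz in the ends and extends continuously to all arcs. Apply Lemma 2.7.1. ∎

**3.2.2. Theorem.** *Fix $s_1,\dots,s_r$ on the line $\operatorname{Re}s=1/2$. The map $(u_1,\dots,u_r;c)\mapsto\Psi=J^c([-\infty,0])$ is a bijection between the following two sets:*

*(i) families of Maass cusp forms with eigenvalues $s_i(1-s_i)$, together with an admissible matrix;*

*(ii) group-like solutions of $\Psi=(\Psi|T)(\Psi|T')$ whose coefficients $\psi_w$ are real-analytic on $\mathbf R_+^n$ and satisfy (3.1).*

*In particular, these coefficients extend holomorphically to $(\mathbf C')^n$.*

**Proof.** The maps $p_{0,R}$ preserve $[-\infty,0]$, and $(\psi_w|p_{0,R})(x)=R^{s_w}\psi_w(Rx)$. Since (2.6) is uniform in $g$, the series $J^c([-\infty,0])$ satisfies (3.1).

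Conversely, let $\Psi$ be as in (ii). The main theorem of [LZ] says that the real-analytic solutions of $\psi=\psi|T+\psi|T'$ which are $o(1/x)$ at $0$ and $o(1)$ at $\infty$ correspond bijectively to cusp forms. So the $\psi_i$ determine unique forms $u_i$.

Lemma 3.2.1 and the shuffle relations give a unique admissible $c$ such that $\Psi$ and $J^c([-\infty,0])$ agree up to degree two. The same lemma then gives agreement in each higher degree. ∎

**3.3. A symbol of length two.** Let the $u_j$ be Hecke eigenforms, with eigenvalues $\lambda_j(m)$ and parities $\varepsilon_j=\pm1$. Scale them so that, for $m>0$,
$$b_j(m)=\lambda_j(m)m^{1/2-s_j},\qquad b_j(-m)=\varepsilon_jb_j(m).$$
Put
$$L_{jk}(\rho)=\sum_{m\ge1}\frac{\lambda_j(m)\lambda_k(m)}{m^\rho}=\frac{L(u_j\times u_k,\rho)}{\zeta(2\rho)}.$$
The commutative symbols of $[0,1]$ vanish at $z=\infty$, because $U_j$ has no constant term. The next term need not vanish.

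**3.3.1. Proposition.** *If $u_1$ is odd and $u_2$ is even, then*
$$J^0_{12}([0,1])(\infty,\infty)=\frac{L(u_1\times u_2,\,s_1+s_2)}{\pi i\,\zeta(2s_1+2s_2)}\ne0 .$$

**Proof.** Take $\theta$ even. The left side is the limit as $y\to0$ of
$$\sum_{m\ne0}\frac{b_1(m)b_2(-m)}{2\pi im}\,\widehat\theta(my)^2=\frac1{\pi i}\sum_{m\ge1}\frac{\lambda_1(m)\lambda_2(m)}{m^{s_1+s_2}}\,\widehat\theta(my)^2.$$
The forms are orthogonal, so $L_{12}$ is holomorphic and of polynomial growth for $\operatorname{Re}\rho\ge3/4$. Mellin inversion of $\widehat\theta^{\,2}$ shows that this expression is $L_{12}(s_1+s_2)/\pi i+O(y^{1/4})$. Finally, Rankin–Selberg $L$-functions have no zeros on $\operatorname{Re}\rho=1$ [Sh]. ∎

**3.4. No continuation across the arc.** The symbol of [BLZ] assigns to each pair of cusps a smooth density on all of $P$. For the pair $(\infty,0)$, its restriction to $\mathbf R_+$ is the period function. Suppose it had a modular noncommutative lift with coefficients continuous on $P^n$. The quadratic term at $(\infty,0)$ would then solve the equation below.

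**3.4.1. Theorem.** *Let $\psi$ be the period function of a Hecke–Maass cusp form for $PSL(2,\mathbf Z)$. The equation*
$$\varphi-\varphi|T-\varphi|T'=(\psi|T)\otimes(\psi|T')$$
*has no solution which is a continuous density on $[0,\infty]^2$.*

**Proof.** Take $r=1$ and $s=s_1$, so that $s\ne1/2$. Such a solution is $O((1+z_1)^{-1}(1+z_2)^{-1})$ and satisfies (3.1). By Lemma 3.2.1 it equals $\psi_{11}=J^0_{11}([-\infty,0])$. We show that $\psi_{11}$ is discontinuous at $(\infty,\infty)$.

Let $F$ be the periodic primitive of $U$ with mean zero. Put $F_0=F(0)$ and
$$Q=\int_0^1F(t)^2\,dt=\frac{\varepsilon_1}{2\pi^2}L_{11}(2s+1).$$
The Euler product converges absolutely at $2s+1$, so $Q\ne0$.

We use the expansion $(z-t)^{-2s}=z^{-2s}(1+2st/z+O(z^{-2}))$ in $C^1([-1,0])$. First,
$$(\psi|T')(z)=\mu([-1,0])(z)=2sF_0z^{-2s-1}+O(z^{-3}).$$
Summing over translates gives $\psi(z)=F_0z^{-2s}+O(z^{-2})$.

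Next consider the integrals of $1$, $t_1$ and $t_2$ against $U(t_1)U(t_2)$ over $-1<t_1<t_2<0$. Integrating by parts for the mollified $U$ and passing to the limit, we find that they equal
$$0,\qquad \tfrac12(Q+F_0^2),\qquad -\tfrac12(Q+F_0^2).$$
Therefore $\eta=J^0_{11}([-1,0])+(\psi|T)\otimes(\psi|T')$ satisfies, for $z_1\asymp z_2\to\infty$,
$$\eta(z)=s\,(z_1z_2)^{-2s}\Bigl(\frac{F_0^2+Q}{z_1}+\frac{F_0^2-Q}{z_2}\Bigr)+O(z_1^{-4}).$$
By (0.2) and (3.1), $\psi_{11}(z)=\sum_{k\ge0}\eta(z+k)$. For $z=Rx$ this is a Riemann sum, and we obtain
$$\lim_{R\to\infty}R^{4s}\psi_{11}(Rx)=\tfrac12F_0^2(x_1x_2)^{-2s}+sQ\,(x_2-x_1)\int_0^\infty\bigl((x_1+t)(x_2+t)\bigr)^{-2s-1}dt .$$
Continuity at $(\infty,\infty)$ would make this a constant multiple of $(x_1x_2)^{-2s}$. But the second term vanishes on the diagonal and is not identically zero, since $Q\neq0$ and the integral is non-zero there. This is a contradiction. ∎

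## References

[BCMP] R. Bruggeman, Y. Choie, R. Miatello, A. Pohl. *Cusp forms and parabolic cohomology classes for symmetric spaces of rank one.* arXiv:2605.02599.

[BeR] J. Bernstein, A. Reznikov. *Sobolev norms of automorphic functionals.* Int. Math. Res. Notices, 40 (2002), 2155–2174.

[BLZ] R. Bruggeman, J. Lewis, D. Zagier. *Period functions for Maass wave forms and cohomology.* Mem. AMS, 237:1118 (2015).

[BrCh] R. Bruggeman, Y. Choie. *Multiple period integrals and cohomology.* arXiv:1512.06225.

[Bu] M. Burger. *Horocycle flow on geometrically finite surfaces.* Duke Math. J., 61 (1990), 779–803.

[CeS] F. Cellarosi, Z. Selk. *Stochastic calculus for the theta process.* arXiv:2406.05523.

[GuR] R. Gunning, H. Rossi. *Analytic functions of several complex variables.* Prentice-Hall, 1965.

[Ly] T. Lyons. *Differential equations driven by rough signals.* Rev. Mat. Iberoamericana, 14 (1998), 215–310.

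[LZ] J. Lewis, D. Zagier. *Period functions for Maass wave forms. I.* Ann. of Math., 153 (2001), 191–258.

[Ma1] Yu. Manin. *Iterated integrals of modular forms and noncommutative modular symbols.* Progr. Math., 253 (2006), 565–597.

[Ma2] Yu. Manin. *Remarks on modular symbols for Maass wave forms.* arXiv preprint, March 2008.

[MaMar] Yu. Manin, M. Marcolli. *Modular shadows and the Lévy–Mellin ∞-adic transform.* arXiv:math/0703718.

[Ot] J.-P. Otal. *Sur les fonctions propres du laplacien du disque hyperbolique.* C. R. Acad. Sci. Paris, 327 (1998), 161–166.

[Re] C. Reutenauer. *Free Lie algebras.* Oxford Univ. Press, 1993.

[Sa] S. Saks. *Theory of the integral.* 2nd ed., Warsaw, 1937.

[Sch] W. Schmid. *Automorphic distributions for $SL(2,\mathbf R)$.* In: Conférence Moshé Flato 1999, vol. I, Kluwer, 2000, 345–387.

[Sh] F. Shahidi. *On nonvanishing of $L$-functions.* Bull. AMS, 2 (1980), 462–464.

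[St] A. Strömbergsson. *On the deviation of ergodic averages for horocycle flows.* J. Mod. Dyn., 7:2 (2013), 291–328.
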